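\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstql}{\mathrm{C}^*_{ql}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Rigidity of uniform Roe algebras by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vignati's theorem that the uniform Roe algebra
determines a uniformly locally finite metric space up to bijective coarse
equivalence. The proof consists of three averages over random signs, followed
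by Hall's marriage theorem, and it assumes no earlier rigidity result.
\end{abstract}

\maketitle

\section{Introduction}

The uniform Roe algebra of a metric space is a \cstar-algebra built from the
large scale geometry of the space. This article gives an elementary way to
recover that geometry from the algebra.

We write $d$ for every metric and $B_r(x)$ for closed balls. A metric space $X$
is \emph{uniformly locally finite} (u.l.f.) if $\sup_{x\in X}|B_r(x)|$ is finite
for each $r>0$. Such a space is countable.

\begin{definition}
A map $h\colon X\to Y$ of metric spaces is \emph{coarse} if for each $r>0$ there
is $R>0$ such that $d(x,x')\leq r$ implies $d(h(x),h(x'))\leq R$. A
\emph{bijective coarse equivalence} is a coarse bijection whose inverse is
coarse. Two maps $f,h\colon X\to Y$ are \emph{close} if
$\sup_x d(f(x),h(x))<\infty$.
\end{definition}

The entries of an operator $a\colon\ell_2(X)\to\ell_2(Y)$ are
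$a_{y,x}=\langle a\delta_x,\delta_y\rangle$, where inner products are linear in
the first variable. The projection onto $\ell_2(A)$ is denoted by $\chi_A$, and
$\chi_x=\chi_{\{x\}}$. An operator $a\in\mathcal B(\ell_2(X))$ has
\emph{propagation at most $r$} if $a_{x,x'}=0$ whenever $d(x,x')>r$. We also set
\[
q_r(a)=\sup\{\norm{\chi_Ba\chi_A}\mid A,B\subseteq X,\ d(A,B)\geq r\},
\]
and call $a$ \emph{quasi-local} if $q_r(a)\to0$ as $r\to\infty$.

\begin{definition}
For a u.l.f.\ metric space $X$, the \emph{uniform Roe algebra} $\cstu(X)$
consists of the norm limits of finite propagation operators on $\ell_2(X)$, and
the \emph{quasi-local algebra} $\cstql(X)$ consists of the quasi-local operators.
\end{definition}

The seminorm $q_r$ is dominated by the norm and vanishes on operators of
propagation less than $r$, so $\cstu(X)\subseteq\cstql(X)$.

A bijective coarse equivalence $h\colon X\to Y$ gives a unitary
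$w_h\colon\delta_x\mapsto\delta_{h(x)}$ which conjugates $\cstu(X)$ onto
$\cstu(Y)$. The rigidity problem asked for a converse. For spaces with property
A, \v{S}pakula and Willett (\cite{SW}) extracted a coarse equivalence from an
isomorphism of uniform Roe algebras, and White and Willett (\cite{WW}) extracted
a bijective one. Baudier, Braga, Farah, Khukhro, Vignati and Willett
(\cite{BBFKVW}) removed property A from the first result, and Mart\'inez and
Vigolo (\cite{MV}) found a shorter argument which also covers Roe algebras. The
problem was then settled by Vignati (\cite[Theorem A]{V}), whose theorem we
reprove.

\begin{theoremi}[Vignati]\label{thmi:main}
Let $X$ and $Y$ be u.l.f.\ metric spaces. If $\cstu(X)\cong\cstu(Y)$, or if
$\cstql(X)\cong\cstql(Y)$, then there is a bijective coarse equivalence from $X$
to $Y$.
\end{theoremi}

The proof in \cite{V} starts from the coarse equivalence supplied by \cite{SW}
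and \cite{BBFKVW}. To make it bijective, it uses the identification of the
centre of the uniform Roe corona with the Higson corona, and two diagonalisation
arguments. Zhang (\cite{Z}) later treated uniform Roe algebras of arbitrary
u.l.f.\ coarse spaces by a different method. His proof uses a fourth moment
estimate for random diagonal unitaries, edge colourings, a paving lemma, and a
Murray--von Neumann equivalence in a matrix amplification.

The proof given here needs only the orthonormality of independent signs,
dominated convergence, and the theorems of Hall and
Cantor--Schr\"oder--Bernstein. With one more paragraph it describes all
isomorphisms.

\begin{theoremi}\label{thmi:main2}
Let $X$ and $Y$ be u.l.f.\ metric spaces. Every $^*$-isomorphism
$\cstu(X)\to\cstu(Y)$ has the form $\Ad(zw_h)$, where $h\colon X\to Y$ is a
bijective coarse equivalence and $z$ is a unitary in $\cstu(Y)$.
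\end{theoremi}

This statement also follows from the results of \cite{V}. We use it to recover
the two corollaries obtained there, on Cartan subalgebras and on outer
automorphisms.

After an outline in \S\ref{ss:strat}, we set up the averages in
\S\ref{S.signs} and prove Theorem~\ref{thmi:main} in \S\ref{S.main}.
Theorem~\ref{thmi:main2} and its consequences are in \S\ref{S.cor}.

\subsection{The strategy}\label{ss:strat}
We keep the plan of \cite{SW} and \cite{WW}. An isomorphism is implemented by a
unitary $u\colon\ell_2(X)\to\ell_2(Y)$, and one shows the following.
\begin{enumerate}
\item There is $f\colon X\to Y$ with $\inf_x|u_{f(x),x}|>0$.
\item Each of $d(x,x')$ and $d(f(x),f(x'))$ is bounded in terms of the other.
\item If $B$ is far enough from $f[A]$, then $\norm{\chi_Bu\chi_A}<1$.
\end{enumerate}
As in \cite[\S6]{WW}, a dimension count turns (3) into Hall's condition, and so
$f$ is close to a bijection.

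These three statements are known: (1) is due to \cite{BBFKVW}, (2) is due to
\cite{SW}, and (3) is a form of the main estimate of \cite{V}. One can also
derive (3) from the approximation theorem \cite[Theorem 4.5]{MV}, applied to
$u\otimes1$ as in \cite{K}. Our contribution lies in their proofs, and consists
of two observations.

The first is that (3) follows directly from (1). Let $v$ send $\delta_x$ to a
multiple of $\delta_{f(x)}$, scaled so that the diagonal entries of $u^*v$ equal
$1$. By (1), $v$ is bounded. Averaging the conjugates of an operator by diagonal
matrices of signs $s$ extracts its diagonal, and therefore
\[
u=\E\big[(usu^*)\,vs\big].
\]
Here $vs$ moves supports exactly as $f$ does and $usu^*$ is quasi-local, which
leads to (3).

The second is that operators such as $usu^*$ never have to be controlled
uniformly in $s$. Uniform control is usually obtained by a diagonalisation or
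Baire category argument (see \cite[Lemma 4.9]{BF}), and it underlies both
\cite{BBFKVW} and \cite{MV}. Each of our estimates is an average, so control on
average suffices, and dominated convergence provides it.

Averaging over diagonal unitaries is a familiar tool in this subject; see for
example the work of Lorentz and Willett on derivations (\cite{LW}). In
particular, our proof of (1) is a variant of the random sign argument of
\cite[\S3.1]{MV} and the random phase argument of \cite[\S4]{Z}. The operator
$v$ is related to the compressions of $u$ along $f$ which appear in \cite{Z}.

\section{Random signs and their images}\label{S.signs}

We begin with a standard fact (\cite[Lemma 3.1]{SW}) and recall its proof.

\begin{lemma}\label{lem:spatial}
Let $X$ and $Y$ be u.l.f.\ metric spaces, and let $\Phi$ be a $^*$-isomorphism
$\cstu(X)\to\cstu(Y)$ or $\cstql(X)\to\cstql(Y)$. There is a unitary
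$u\colon\ell_2(X)\to\ell_2(Y)$ with $\Phi(a)=uau^*$ for all $a$.
\end{lemma}
\begin{proof}
All these algebras contain the compact operators, so their minimal projections
are the rank one projections. Hence $\Phi$ restricts to an isomorphism
$\mathcal K(\ell_2(X))\to\mathcal K(\ell_2(Y))$, and any such isomorphism is
implemented by a unitary $u$. For compact $k$ we get
$\Phi(a)uku^*=\Phi(ak)=uaku^*$, and so $\Phi(a)u=ua$.
\end{proof}

A \emph{random sign} on a countable set $X$ is a point $s=(s_x)$ of the compact
space $\{-1,1\}^X$ whose coordinates are independent and uniformly distributed.
We view $s$ as a diagonal self-adjoint unitary on $\ell_2(X)$, and write $\E$
for expectation.

Every random operator in this article is a finite product of random signs and
fixed bounded operators, possibly multiplied by coordinates of the signs. Such a
product $b$ is a bounded and strongly continuous function of the signs. We
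define $\E[b]$ by
$\langle\E[b]\xi,\eta\rangle=\E\langle b\xi,\eta\rangle$. The functions
$\norm{b}$ and $q_r(b)$ are suprema of continuous functions, hence measurable,
and $\norm{\E[b]}\leq\E\norm{b}$.

The coordinates $s_x$ are orthonormal. Hence, for $\lambda\in\ell_1(X)$,
$x\in X$ and $a\in\mathcal B(\ell_2(X))$,
\begin{align}
\E\Big|\sum_{x\in X} s_x\lambda_x\Big|^2&=\sum_{x\in X}|\lambda_x|^2,
\tag{S1}\label{S1}\\
\E[s_x\,s]&=\chi_x,\tag{S2}\label{S2}\\
\E[sas]&=\sum_{x\in X}a_{x,x}\chi_x,\tag{S3}\label{S3}
\end{align}
where the last two identities are checked entry by entry. Each of the three
steps of \S\ref{ss:strat} uses one of these identities and the next lemma.

\begin{lemma}\label{lem:DCT}
If a random operator $b$ as above is quasi-local for every value of the signs,
then $\E\,q_r(b)\to0$ as $r\to\infty$.
\end{lemma}
\begin{proof}
The functions $q_r(b)$ are uniformly bounded and tend to $0$ pointwise, so
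dominated convergence applies.
\end{proof}

\section{The main result}\label{S.main}

By Lemma~\ref{lem:spatial}, both cases of Theorem~\ref{thmi:main} are contained
in the following statement.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be u.l.f.\ metric spaces, and let
$u\colon\ell_2(X)\to\ell_2(Y)$ be a unitary such that
\[
u\,\cstu(X)\,u^*\subseteq\cstql(Y)\quad\text{and}\quad
u^*\,\cstu(Y)\,u\subseteq\cstql(X).
\]
Then there is a bijective coarse equivalence $h\colon X\to Y$.
\end{theorem}

Throughout this section $X$, $Y$ and $u$ are as in the theorem, and the spaces
are nonempty. The rows and columns of $u$ are unit vectors. We first find a
large entry in each column.

\begin{lemma}\label{lem:large}
There are $c>0$ and $f\colon X\to Y$ such that $|u_{f(x),x}|\geq c$ for all
$x\in X$.
\end{lemma}
\begin{proof}
Let $t$ be a random sign on $Y$. By Lemma~\ref{lem:DCT} there is $r>0$ with
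$\E\,q_r(u^*tu)\leq1/2$. Let $N=\sup_x|B_r(x)|$, and fix $x\in X$. The
coordinate at $x'$ of the unit vector $u^*tu\delta_x$ is
$\sum_yt_yu_{y,x}\overline{u_{y,x'}}$. The part of this vector outside $B_r(x)$
has squared norm at most $q_r(u^*tu)^2\leq q_r(u^*tu)$. Thus, by \eqref{S1},
\[
\frac12\leq\E\norm{\chi_{B_r(x)}u^*tu\delta_x}^2
=\sum_{x'\in B_r(x)}\sum_{y\in Y}|u_{y,x}|^2|u_{y,x'}|^2
\leq N\max_{y\in Y}|u_{y,x}|^2.
\]
Take $c=(2N)^{-1/2}$, and let $f(x)$ be a point where the maximum is attained.
\end{proof}

Fix such $c$ and $f$.

\begin{lemma}\label{lem:coarse}
For every $r>0$ there is $R>0$ such that, whenever $|u_{y,x}|\geq c$ and
$|u_{y',x'}|\geq c$,
\[
d(x,x')\leq r\ \Rightarrow\ d(y,y')<R
\qquad\text{and}\qquad
d(y,y')\leq r\ \Rightarrow\ d(x,x')<R.
\]
\end{lemma}
\begin{proof}
Replacing $u$ by $u^*$ exchanges the two implications, so we prove the first.
Let $a$ be the $X$-by-$X$ matrix with entry $1$ at the pairs at distance at most
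$r$, and $0$ elsewhere. As $X$ is u.l.f., $a$ is bounded, and so
$a\in\cstu(X)$. Let $s$ and $s'$ be independent random signs on $X$. By
Lemma~\ref{lem:DCT} there is $R$ with $\E\,q_R(usas'u^*)<c^2$.

By \eqref{S2} we have $\chi_xa\chi_{x'}=\E[s_xs'_{x'}\,sas']$. If
$d(x,x')\leq r$, this operator is the matrix unit taking $\delta_{x'}$ to
$\delta_x$, and so
\[
c^2\leq|u_{y,x}||u_{y',x'}|
=\norm{\chi_yu(\chi_xa\chi_{x'})u^*\chi_{y'}}
\leq\E\norm{\chi_y(usas'u^*)\chi_{y'}}.
\]
By the choice of $R$, this forces $d(y,y')<R$.
\end{proof}

The next lemma is the one responsible for bijectivity.

\begin{lemma}\label{lem:key}
The map $f$ has finite fibres, and there is $r>0$ such that
$\norm{\chi_Bu\chi_A}<1$ for all $A\subseteq X$ and $B\subseteq Y$ with
$d(f[A],B)\geq r$.
\end{lemma}
\begin{proof}
A row of $u$ has at most $c^{-2}$ entries of modulus at least $c$, so each fibre
of $f$ has at most $c^{-2}$ points. By the Cauchy--Schwarz inequality on each
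fibre, the formula
\[
v\delta_x=\big(\overline{u_{f(x),x}}\big)^{-1}\delta_{f(x)}
\]
defines an operator $v\colon\ell_2(X)\to\ell_2(Y)$ with $\norm v\leq c^{-2}$.
For all $x$ we have $(u^*v)_{x,x}=\langle v\delta_x,u\delta_x\rangle=1$. Hence,
if $s$ is a random sign on $X$, then $\E[su^*vs]=1$ by \eqref{S3}. Multiplying
by $u$ gives
\begin{equation}\label{eq:key}\tag{$\ast$}
u=\E\big[(usu^*)\,vs\big].
\end{equation}
The operator $vs$ maps $\ell_2(A)$ into $\ell_2(f[A])$. So if
$d(f[A],B)\geq r$, then
\[
\norm{\chi_Bu\chi_A}\leq\E\norm{\chi_B(usu^*)\chi_{f[A]}\,vs\chi_A}
\leq c^{-2}\,\E\,q_r(usu^*).
\]
By Lemma~\ref{lem:DCT}, the right hand side is less than $1$ for large $r$.
\end{proof}

It remains to count dimensions. For a set $S$ of vertices in a graph, let
$\Gamma(S)$ be the set of their neighbours. We use the marriage theorem in its
classical two-sided form.

\begin{theorem}[Hall]\label{thm:Hall}
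Consider a bipartite graph with sides $X$ and $Y$ in which every vertex has
finite degree. If $|S|\leq|\Gamma(S)|$ for every finite subset $S$ of either
side, then there is a bijection $h\colon X\to Y$ such that each $x$ is adjacent
to $h(x)$.
\end{theorem}

Indeed, the one-sided theorem (\cite{Hall}) gives injections $i\colon X\to Y$
and $j\colon Y\to X$ along edges. The Cantor--Schr\"oder--Bernstein construction
then gives a bijection $h$ such that, for each $x$, either $h(x)=i(x)$ or
$j(h(x))=x$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be given by Lemma~\ref{lem:key}, and join $x\in X$ to $y\in Y$ when
$d(f(x),y)\leq r$. Degrees are finite, because balls in $Y$ and fibres of $f$
are finite. For finite sets $A\subseteq X$ and $B\subseteq Y$,
Lemma~\ref{lem:key} gives
\[
\norm{\chi_{Y\setminus\Gamma(A)}u\chi_A}<1\quad\text{and}\quad
\norm{\chi_{X\setminus\Gamma(B)}u^*\chi_B}
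=\norm{\chi_Bu\chi_{X\setminus\Gamma(B)}}<1.
\]
As $u$ is an isometry, the first inequality shows that
$\chi_{\Gamma(A)}u\colon\ell_2(A)\to\ell_2(\Gamma(A))$ is injective. Thus
$|A|\leq|\Gamma(A)|$, and in the same way the second inequality gives
$|B|\leq|\Gamma(B)|$.

By Theorem~\ref{thm:Hall} there is a bijection $h\colon X\to Y$ with
$d(f(x),h(x))\leq r$ for all $x$. The distances $d(h(x),h(x'))$ and
$d(f(x),f(x'))$ differ by at most $2r$. So Lemma~\ref{lem:coarse}, applied with
$y=f(x)$ and $y'=f(x')$, shows that $h$ and $h^{-1}$ are coarse.
\end{proof}

\section{Corollaries and concluding remarks}\label{S.cor}

Formula \eqref{eq:key} also compares $u$ with the unitary $w_h$.

\begin{proof}[Proof of Theorem~\ref{thmi:main2}]
Let $u$ implement the isomorphism, take $f$, $v$ and $h$ from \S\ref{S.main},
and put $z=uw_h^*$. We must show that $z\in\cstu(Y)$. By \eqref{eq:key},
$z=\E[b]$ for $b=(usu^*)(vsw_h^*)$. The second factor sends $\delta_{h(x)}$ to a
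multiple of $\delta_{f(x)}$, so it has finite propagation. Hence $b\in\cstu(Y)$
for every $s$.

Let $p_r(\cdot)$ be the distance to the space of operators on $\ell_2(Y)$ of
propagation at most $r$. This space is weak$^*$ closed. By duality,
$p_r(a)=\sup_\varphi|\varphi(a)|$, where $\varphi$ ranges over the normal
functionals of norm at most $1$ which vanish on it. Each $\varphi$ is a norm
limit of linear combinations of matrix entries, so $\varphi(b)$ is continuous in
$s$ and $\varphi(z)=\E\,\varphi(b)$. Thus $p_r(b)$ is measurable and
$p_r(z)\leq\E\,p_r(b)$. The right hand side tends to $0$ by dominated
convergence, and so $z\in\cstu(Y)$.
\end{proof}

\subsection{Roe Cartan subalgebras}
A Cartan subalgebra $D\subseteq\cstu(Y)$ is \emph{Roe Cartan} if it is
isomorphic to $\ell_\infty(\mathbb N)$ and, together with some countable set,
generates $\cstu(Y)$. White and Willett (\cite[Theorem B]{WW}) showed that every
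such $D$ is the image of $\ell_\infty(X)$ under a $^*$-isomorphism
$\cstu(X)\to\cstu(Y)$, for some u.l.f.\ metric space $X$.

\begin{corollary}[{\cite[Theorem B]{V}}]
If $Y$ is a u.l.f.\ metric space, every Roe Cartan subalgebra of $\cstu(Y)$
equals $z\ell_\infty(Y)z^*$ for some unitary $z\in\cstu(Y)$.
\end{corollary}
\begin{proof}
Write the isomorphism of White and Willett as $\Ad(zw_h)$, and note that
$w_h\ell_\infty(X)w_h^*=\ell_\infty(Y)$.
\end{proof}

\subsection{Automorphisms of uniform Roe algebras}
Let $\mathrm{BijCoa}(X)$ be the group of closeness classes of bijective coarse
equivalences $X\to X$. If $h$ and $h'$ are close, then $w_{h'}w_h^*$ has finite
propagation. So $h\mapsto\Ad(w_h)$ induces a homomorphism from
$\mathrm{BijCoa}(X)$ to the outer automorphism group of $\cstu(X)$.

\begin{corollary}[{\cite[Theorem C]{V}}]
For every u.l.f.\ metric space $X$, the homomorphism
$\mathrm{BijCoa}(X)\to\mathrm{Out}(\cstu(X))$ is bijective.
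\end{corollary}
\begin{proof}
Theorem~\ref{thmi:main2} gives surjectivity. If $\Ad(w_h)$ is inner, then
$w_h\in\cstu(X)$, because only scalars commute with $\cstu(X)$. Hence
$q_r(w_h)<1$ for some $r$, and so $d(x,h(x))<r$ for all $x$.
\end{proof}

\subsection{Concluding remarks}
The metric matters in Lemma~\ref{lem:DCT}, since dominated convergence is a
statement about sequences and fails for nets. The argument therefore needs a
countable cofinal family of scales. It proves Vignati's theorem in full, but it
does not give Zhang's extension (\cite{Z}) to coarse structures which are not
countably generated.

\begin{thebibliography}{99}

\bibitem{BBFKVW}
F.~P. Baudier, B.~M. Braga, I.~Farah, A.~Khukhro, A.~Vignati, and R.~Willett,
\emph{Uniform Roe algebras of uniformly locally finite metric spaces are rigid},
Invent. Math. \textbf{230} (2022), 1071--1100.

\bibitem{BF}
B.~M. Braga and I.~Farah,
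\emph{On the rigidity of uniform Roe algebras over uniformly locally finite
coarse spaces}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1007--1040.

\bibitem{Hall}
M.~Hall, Jr., \emph{Distinct representatives of subsets},
Bull. Amer. Math. Soc. \textbf{54} (1948), 922--926.

\bibitem{K}
K.~Krutoy, \emph{Bijective rigidity of uniform Roe algebras and injectivity of
the comparison map}, arXiv:2602.06720, 2026.

\bibitem{LW}
M.~Lorentz and R.~Willett, \emph{Bounded derivations on uniform Roe algebras},
Rocky Mountain J. Math. \textbf{50} (2020), 1747--1758.

\bibitem{MV}
D.~Mart\'inez and F.~Vigolo,
\emph{$\mathrm{C}^*$-rigidity of bounded geometry metric spaces},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{141} (2025), 333--348.

\bibitem{SW}
J.~\v{S}pakula and R.~Willett, \emph{On rigidity of Roe algebras},
Adv. Math. \textbf{249} (2013), 289--310.

\bibitem{V}
A.~Vignati, \emph{The rigidity problem for uniform Roe algebras},
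arXiv:2602.01998, 2026.

\bibitem{WW}
S.~White and R.~Willett, \emph{Cartan subalgebras in uniform Roe algebras},
Groups Geom. Dyn. \textbf{14} (2020), 949--989.

\bibitem{Z}
T.~Zhang, \emph{Isomorphism rigidity of uniform Roe algebras over arbitrary
uniformly locally finite coarse spaces}, arXiv:2607.15096, 2026.

\end{thebibliography}

\end{document}
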